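\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{problem}{Boshernitzan--Kornfeld Problem in Dimension $d$}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\title{Positive Measure of Infinite Type Piecewise Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{piecewise translation} $F$ moves each piece of a finite partition of a region $\Omega\subset\R^d$ by its own vector. It is \emph{of finite type} if the images $F^n(\Omega)$ stabilize, and \emph{of infinite type} otherwise. Boshernitzan and Kornfeld conjectured that for $d=1$ almost every such map is of finite type. We show that this statement is false in high dimensions. For every $\ell\ge2$ and every sufficiently large $d$, we construct a partition of a polyhedron in $\R^d$ such that
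\begin{itemize}[leftmargin=5mm]
\item[-] there are fewer than $2d$ pieces, all connected and with piecewise $C^\ell$ boundaries;
\item[-] the translation vectors of the pieces can be varied independently in an open box;
\item[-] the maps of infinite type occupy as large a proportion of this box as we wish.
\end{itemize}
The proof adds noise to the map and shows that diffusion persists as the noise is removed, scale by scale.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Piecewise translations} cut a region of $\R^d$ into finitely many pieces and translate them, allowing the images to overlap. For $d=1$ they are the Interval Translation Mappings (ITMs) of Boshernitzan and Kornfeld \cite{BK}. Call a compact set a \emph{region} if it is the closure of its interior. A piecewise translation of a region $\Omega$ is given by:
\begin{itemize}
\item Pieces: regions $P_1,\dots,P_N$ with union $\Omega$, disjoint interiors and boundaries of measure zero;
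\item Translation vectors: $v=(v_1,\dots,v_N)$ with $P_i+v_i\subset\Omega$.
\end{itemize}
The map is $F_v(x)=x+v_i$ on $P_i$, with any convention on the boundaries. It is of \emph{finite type} if $F_v^{n+1}(\Omega)=F_v^n(\Omega)$ for some $n$, and of \emph{infinite type} otherwise. A finite type map reduces, after a bounded time, to a volume-preserving exchange of pieces. The central conjecture about ITMs, made in \cite{BK}, says that this is what happens for almost all parameters. The question makes sense in every dimension.

\begin{problem}
Given a partition with piecewise smooth boundaries, is $F_v$ of finite type for Lebesgue almost every $v$?
\end{problem}

The earlier results point towards a positive answer. For $d=1$ the conjecture was proved for a two-parameter family in \cite{BT}, for double rotations in \cite{SIA,BC}, and for three intervals in \cite{V14}. Drach, Staresinic and van Strien \cite{DSS} proved that finite type holds on an open and dense set for any number of intervals. In arbitrary dimension, Volk \cite[Theorem 2.1]{V17} showed that a map with $d+1$ pieces is of finite type whenever an associated torus translation is ergodic, which is the typical case.

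In this paper we show that the answer is negative in all sufficiently high dimensions, for any finite degree of smoothness. A region is \emph{piecewise $C^\ell$} if its boundary lies in finitely many $C^\ell$ hypersurfaces.

\begin{mtheorem}[Positive measure of infinite type maps]
For every $\ell\ge2$ there is $d_0$ such that for every $d\ge d_0$ there are a polyhedron $\Omega\subset\R^d$, an integer $N<2d$ and a non-empty open box $\mathcal U\subset(\R^d)^N$ with the following property.

For every $\epsilon>0$ there is a partition of $\Omega$ into $N$ connected piecewise $C^\ell$ regions such that $F_v$ maps $\Omega$ into itself for all $v\in\mathcal U$, and
\begin{equation}\label{eq:inf}
\vol F_v^{n+1}(\Omega)<\vol F_v^n(\Omega)\qquad\text{for all }n\ge0
\end{equation}
for all $v$ in a subset of $\mathcal U$ of measure at least $(1-\epsilon)\vol\mathcal U$.
\end{mtheorem}

Property \eqref{eq:inf} implies infinite type under any boundary convention. The partition does not depend on $v$, and no relation is imposed between the vectors. The partition is chosen at random, and the conclusion holds with probability close to one. The proof gives $d_0=O(\ell^2)$ with a very large constant. It does not cover small dimensions or polyhedral pieces (see Section~\ref{sec:future}).

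\subsection{Summary of results}

In Section~\ref{sec:prelim} we attach a score to each translation, and at each point we apply the translation with the highest score. The scores involve a small Gaussian field $f$, whose law depends on a large integer $T_0$. The Main Theorem follows from three statements, whose terms are defined in Section~\ref{sec:prelim}.

\begin{theoremA}[General position]
For almost every $v\in\mathcal U$, the pair $(f,v)$ is almost surely transverse. With probability tending to $1$ as $T_0\to\infty$, the partition given by the scores extends to a partition of $\Omega$ into $N$ connected piecewise $C^\ell$ regions with $F_v(\Omega)\subset\Omega$ for all $v\in\mathcal U$.
\end{theoremA}

\begin{theoremB}[Transverse $+$ spreading $\implies$ infinite type]
For a partition as in Theorem A, if $(f,v)$ is transverse and spreading, then \eqref{eq:inf} holds.
\end{theoremB}

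\begin{theoremC}[Diophantine vectors are spreading]
Fix $\gamma>0$. The probability that $(f,v)$ is spreading tends to $1$ as $T_0\to\infty$, uniformly over $\gamma$-Diophantine $v\in\mathcal U$.
\end{theoremC}

\begin{proof}[Proof of the Main Theorem]
Almost every $v$ is $\gamma$-Diophantine for some $\gamma$ (Lemma~\ref{lem:dio}). Choose $\gamma$ small and then $T_0$ large. By Theorems A and C and Fubini's theorem, the expected proportion of $v\in\mathcal U$ for which $(f,v)$ is not both transverse and spreading is below $\epsilon^2$. So this proportion is at most $\epsilon$ with probability at least $1-\epsilon$. The second part of Theorem A and Theorem B finish the proof.
\end{proof}

\subsection{Main idea of the proof}

The field $f$ is a sum of independent layers at finer and finer scales. If we keep the first $j$ layers and replace the others by noise, resampled at every step, we get a Markov chain $K_j$. The chain $K_0$ is an ordinary random walk, and $K_j$ approaches the deterministic dynamics as $j\to\infty$. We prove that every $K_j$ still diffuses. In a finite type map in general position, this is impossible.

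The passage from $K_j$ to $K_{j+1}$ freezes one layer, and it is controlled in two steps. Over short times an orbit does not come back close to itself, because the dimension is large. The frozen layer therefore acts as an independent random environment. Its effect averages out, up to corrections at the two ends of the time interval and a very small error. Over long times the orbit meets the same environment again and again, and the error could accumulate and trap it. But the error is a smooth quasi-periodic function, so a KAM-type averaging step removes it.

\subsection{Overview of related work}

Higher-dimensional piecewise translations and their attractors were studied in \cite{Tr,V17}. To our knowledge, no open family with a positive measure set of infinite type maps was known. The conclusion resembles Arnold's theorem \cite{Ar} that circle maps close to rotations avoid mode locking on a set of large measure.

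The methods come from outside the theory of piecewise isometries. The induction on scales is in the spirit of the work of Bricmont and Kupiainen \cite{BrK} on random walks in random environments. Studying two walks in a common environment is a standard device, see for example \cite{RS}. Lemma~\ref{lem:replace} is modelled on Sinai's factorization for directed polymers \cite{Si95}. The averaging step uses Moser's smoothing technique \cite{Mo}, and random walks in Diophantine environments go back to \cite{Si99}. The general position argument is the usual Bulinskaya lemma, see \cite[Chapter 6]{AW}. We prove the versions we need.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the construction. Theorems A and B are proved in Sections~\ref{sec:A} and~\ref{sec:B}. Section~\ref{sec:hom} introduces the induction hypothesis, derives heat kernel bounds from it, and carries out the averaging step. In Section~\ref{sec:C} we freeze one layer and prove Theorem C. Section~\ref{sec:future} lists open questions.

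\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Fix $\ell\ge2$ and put
\[
b=16000,\qquad \nu=4000\,b(\ell+1),\qquad r=100\,\nu(b+2),\qquad d_0=5000\,r\nu .
\]
For $d\ge d_0$ let $m=\lfloor d/\nu\rfloor\ge5000r$, $N=d+m+1$ and $\tau=10^{-3}d^{-2}$. We write $e_i$ for standard basis vectors, $|k|$ for the $\ell^1$-norm of a vector, and $\N=\{0,1,\dots\}$.

Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $\ell$, $d$ and the Diophantine constant $\gamma$. The scales $T$ and $S$ below are integers, assumed large in terms of these data. A quantity is \emph{negligible} if it decays faster than every power of the current scale. We use Hoeffding's inequality \cite{Ho}: a sum of independent variables with ranges of lengths $l_i$ exceeds its mean by $y$ with probability at most $\exp(-2y^2/\sum l_i^2)$.

\subsection{Scores and rounds}

Let
\[
\Delta=\Big\{x\in\R^d: x_l\ge-1\text{ for all }l,\ \sum_l x_l\le4d\Big\},\qquad \Omega=\Delta\cup[-2,2]^d .
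\]
The box $\mathcal U$ is given by
\[
v_l\in-e_l+(0,\tau)^d\ \ (l\le d),\qquad v_{d+i}\in(\tfrac13,\tfrac23)^d\ \ (i\le m),\qquad v_N\in(1,2)^d .
\]
We call $v_1,\dots,v_d$ the \emph{resets} and $u_i:=v_{d+i}$ the \emph{jumps}. The last vector only serves to make the pieces connected. Let $\Lambda$ be the lattice spanned by the resets and $\T=\R^d/\Lambda$. Write $k\cdot u=\sum k_iu_i$.

Let $\omega=(1,\dots,1)$ and $\pi(x)=(x_1-x_d,\dots,x_{d-1}-x_d)$. A function $f\colon\R^{d-1}\to\R^{d+m}$ defines $g_i=\tau\arctan(f_i\circ\pi)$ and the \emph{scores}
\begin{equation}\label{eq:scores}
\sigma_l(x)=x_l+g_l(x)\quad(l\le d),\qquad \sigma_{d+i}(x)=1+g_{d+i}(x)\quad(i\le m).
\end{equation}
Let $Q_i$ be the set of points of $\Delta$ where $\sigma_i$ is maximal. Since $|g_i|<2\tau$, we have $x_l\ge1-4\tau$ on $Q_l$, and all coordinates are at most $1+4\tau$ on $Q_{d+i}$. Hence $Q_i+v_i\subset\Delta$ for all $i\le d+m$ and $v\in\mathcal U$.

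An \emph{$\eta$-pseudo-orbit} is a sequence in which each point $x$ is followed by $x+v_i$ for some $i$ with $\sigma_i(x)\ge\max_h\sigma_h(x)-\eta$. It splits into \emph{rounds}, each consisting of some resets followed by one jump. Its \emph{count} is the vector $k\in\N^m$ recording how often each jump is used. Put $Y=[0.3,1.7]^d$. Every point of $\T$ has a representative in the interior of $Y$.

\begin{lemma}[Rounds]\label{lem:rounds}
Let the $g_i$ in \eqref{eq:scores} be arbitrary functions with $|g_i|<2\tau$.
\begin{enumerate}[label=(\alph*)]
\item A round of a $\tau$-pseudo-orbit that starts in $Y$ has at most $d$ resets, stays in $[-5\tau,1.8]^d$, and ends in $Y$.
\item Suppose that $x,x'\in Y$ are congruent modulo $\Lambda$ and that no ties occur. Then their exact orbits make the same first jump, from the same point.
\end{enumerate}
\end{lemma}

\begin{proof}
The reset $v_l$ requires $x_l\ge1-5\tau$. After it, $x_l\le0.7+d\tau$ until the next jump, so it is not used again. A jump requires all coordinates to be at most $1+5\tau$. This gives (a).

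For (b), write $x'-x=\sum\epsilon_lv_l$. Then $\epsilon_l\in\{0,\pm1\}$. If $\epsilon_l=1$, then $x_l>1.25$ and $x_l'<0.75$, and symmetrically if $\epsilon_l=-1$. If $\epsilon_l=0$, then $|x_l-x_l'|\le d\tau$. Choose $\theta\in(1.1,1.2)$ at distance at least $1/(40d)$ from all coordinates of $x$. As $(3d+4)\tau<1/(40d)$, the orbit of $x$ begins by resetting, in some order, exactly those coordinates that exceed $\theta$. The same holds for $x'$. After these resets the two orbits are at the same point.
\end{proof}

If the maximal score at a point $y$ is attained by $i_0,\dots,i_p$, the \emph{ties} at $y$ are the functions $\sigma_{i_h}-\sigma_{i_0}$, $1\le h\le p$.

\begin{definition}[Transverse and spreading pairs]
The pair $(f,v)$ is \emph{transverse} if $\pi v_1,\dots,\pi v_{d+m}$ are rationally independent and, for any finitely many distinct points of a set $x+\sum_{i\le d+m}\Z v_i$, the differentials of all the ties at these points are linearly independent.

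It is \emph{spreading} if for all $\eta\in(0,\tau]$ and $L>0$ there is $n$ such that every point of $Y$ starts two $\eta$-pseudo-orbits of $n$ rounds whose counts are at distance more than $L$.
\end{definition}

\begin{definition}[Diophantine vectors]
We call $v\in\mathcal U$ \emph{$\gamma$-Diophantine} if:
\begin{enumerate}[label=(D\arabic*)]
\item $\|\pi(k\cdot u-\lambda)\|_\infty\ge\gamma(1+|k|)^{-2/\nu}$ for all non-zero $(k,\lambda)\in\Z^m\times\Lambda$ with $k\cdot u-\lambda\in[-3,3]^d$;
\item $\max_i\operatorname{dist}(\langle n,u_i\rangle,\Z)\ge\gamma|n|^{-3\nu}$ for all non-zero $n$ in the dual lattice $\Lambda^*$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dio}
Almost every $v\in\mathcal U$ is $\gamma$-Diophantine for some $\gamma>0$.
\end{lemma}

\begin{proof}
For $k=0$, condition (D1) concerns finitely many vectors, which are non-zero for almost every $\Lambda$. Fix such a $\Lambda$. For $k\ne0$ and $n\neq0$, the variables $k\cdot u$ modulo $\Lambda$ and $\langle n,u_i\rangle$ modulo $1$ have uniformly bounded densities. So the excluded set has measure at most a constant times $\sum_k(\gamma|k|^{-2/\nu})^{d-1}+\sum_n(\gamma|n|^{-3\nu})^m$. Both sums converge, since $2(d-1)/\nu>m$ and $3\nu m>d$. Let $\gamma\to0$.
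\end{proof}

\subsection{The random field}

Fix a smooth $\psi\ge0$ supported in $(-1,1)^{d-1}$ and positive on $[-\frac12,\frac12]^{d-1}$. Let $\xi(y)$ be the sum
\[
\sum_{z\in\Z^{d-1}}\psi(y-z)\big(\zeta_z+\langle\zeta_z',y-z\rangle\big)
\]
divided by its standard deviation, where $\zeta_z$ and the coordinates of $\zeta'_z$ are independent standard Gaussians. This field is smooth and has a non-degenerate $1$-jet at each point. Its jets at points with mutual sup-distances at least $2$ are independent.

Let $\xi_0,\xi_1,\dots$ be independent vectors, each made of $d+m$ independent copies of $\xi$. Define
\[
T_{j+1}=T_j^{\,b},\qquad\delta_j=T_j^{-1/b},\qquad\rho_j=\delta_j^{1/(\ell+1)},\qquad
f(y)=\sum_{j\ge0}\big(\delta_j^2-\delta_{j+1}^2\big)^{1/2}\xi_j(y/\rho_j).
\]
The $j$-th term is \emph{layer $j$}, and $f_{<j}$ is the sum of the earlier layers. Note that $\delta_{j+1}=1/T_j$.

Layer $j$ is \emph{tame} if all its Gaussian coefficients that affect a fixed neighbourhood of $\pi(\Omega)$ are at most $\rho_j^{-1/2}$ in absolute value. This fails with negligible probability. A tame layer has $C^q$-norm $O_q(\delta_j\rho_j^{-q-1/2})$ on that neighbourhood, which is $O(\rho_j^{1/2})$ for $q=\ell$. The same reasoning applies on any compact set. So $f$ is almost surely $C^\ell$, and its $C^\ell$-norm near $\pi(\Omega)$ tends to $0$ in probability as $T_0\to\infty$.

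\section{Random partitions are in general position}\label{sec:A}

\begin{proof}[Proof of Theorem A]
Fix $v$ with rationally independent projections. Fix finitely many distinct $z\in\sum_{i\le d+m}\Z v_i$, and for each of them a set of indices. There are countably many such choices. Let $\Theta(x)\in\R^p$ list the corresponding differences of scores at the points $x+z$. We show that almost surely $0$ is a regular value of $\Theta$.

The $1$-jets of $f$ at the points $\pi(x+z)$ form a non-degenerate Gaussian vector, since sufficiently fine layers are independent at these points. The derivative $w=\partial_\omega\Theta$ is a constant. The value of $\Theta$ and its remaining $d-1$ partial derivatives depend submersively on the jets.

Suppose $w\ne0$. The equation $\Theta(x)=0$ imposes $p$ conditions on the jets. If $p\le d$, failure of surjectivity of $D\Theta(x)$ imposes at least $d-p+1$ more. So the bad jets have codimension at least $d+1$. Take an $\eta$-net of a compact set, with $O(\eta^{-d})$ points. If the $C^2$-norm of $f$ is bounded by a given constant, a bad point forces the jets at some net point to be within $O(\eta)$ of the bad set. This has probability $O(\eta^{-d}\eta^{d+1})$, which tends to $0$. If $w=0$, then $\Theta$ factors through $\pi$, the bad jets have codimension at least $d$, and we argue in the same way on $\R^{d-1}$. This proves transversality.

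The projection $\pi$ is injective on each proper face of $\Delta$, so the same count shows that the ties are transverse to these faces. Thus each $Q_i$ is a compact $C^\ell$ manifold with corners, and has finitely many components.

For $l\le d$ and $h\ne l$, the function $\sigma_l-\sigma_h$ is $C^1$-close to an affine function that is at least $2$ at $3e_l$. So $Q_l$ is star-shaped about $3e_l$ once $f$ is small. Set $P_l=Q_l$.

Moving in the direction $-\omega$ lowers the scores of the resets and fixes those of the jumps. Hence each component of $Q_{d+i}$ contains an open patch of a facet $\{x_l=-1\}$. For each $i$, join one such patch from every component by a polygonal tree in the connected set $(-2,1.3)^d\setminus\Delta$. As $d\ge3$, the trees can be chosen disjoint. Let $P_{d+i}$ be $Q_{d+i}$ together with a thin polyhedral neighbourhood of its tree outside $\Delta$. Let $P_N$ be the closure of the rest of $[-2,2]^d\setminus\Delta$, which is also connected. The jumps send the added neighbourhoods into $[-2,2]^d$, and $P_N+v_N\subset[-1,4]^d\subset\Delta$.
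\end{proof}

\section{Transversality and spreading imply infinite type}\label{sec:B}

\begin{proof}[Proof of Theorem B]
Fix $n$. An \emph{$\eta$-collision} is a pair of $\eta$-pseudo-orbits of $n+1$ steps in $[-5\tau,1.8]^d$ that have the same last point and no other common point. We claim that one exists for every $\eta\in(0,\tau]$.

Suppose not. By spreading, there is $n_1$ such that each $x\in Y$ starts two $\eta$-pseudo-orbits of $n_1$ rounds with counts at distance more than $4(n+2)$. Continue them in any way. By rational independence, a point reached from $x$ determines how often each vector has been used. Suppose that the continuations meet, and take their first common point with at least $n_1$ jumps. Each of them has made at least $2(n+2)$ further jumps by then, so their last $n+1$ steps form an $\eta$-collision. Hence the continuations never meet.

Repeating this branching gives $2^q$ distinct points of $Y$ after $qn_1$ rounds. But such a point is determined by its count up to boundedly many choices, and there are at most $(qn_1+1)^m$ counts. This contradiction proves the claim.

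Let $\eta\to0$ along a sequence for which the two lists of translations are constant and the last points converge, say to $x$. In the limit we get $2(n+1)$ distinct translates of $x$, and at each of them the prescribed translation has maximal score. By transversality, a small displacement of $x$ makes all these maxima strict. So there is an open set of points each of which ends two true orbits of length $n+1$ with different last steps. Thus two disjoint open subsets of $F_v^n(\Omega)$ have the same image, and $\vol F_v^{n+1}(\Omega)<\vol F_v^n(\Omega)$.
\end{proof}

\section{Kernels and homogeneity}\label{sec:hom}

From now on $v$ is a fixed $\gamma$-Diophantine vector.

\subsection{Statement and setup}

A \emph{kernel} is a function $A(x,k)$ on $\T\times\N^m$, smooth in $x$. We call $|k|$ the \emph{duration}. Kernels are multiplied by the rule
\[
AB(x,k)=\sum_{k'+k''=k}A(x,k')\,B(x+k'\cdot u,k'').
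\]
If $Z(\cdot,0)=0$, then $(1-Z)^{-1}=\sum Z^n$ is a finite sum in each duration. A \emph{convolution} is a kernel that does not depend on $x$, and convolutions commute. A \emph{walk} is a non-negative kernel $K$ supported on $|k|=1$ with $K\one=1$, where $A\one(x):=\sum_kA(x,k)$. Put
\[
\|A(x)\|=\sum_k|A(x,k)|,\quad \|A\|=\sup_x\|A(x)\|,\quad
|A|_T=\sup_x\sum_ke^{|k|/T}|A(x,k)|,\quad |A|_{T,q}=\max_{|\alpha|\le q}|\partial_x^\alpha A|_T .
\]
The norms $\|\cdot\|$ and $|\cdot|_T$ are submultiplicative, and $|A|_T$ decreases in $T$. For a probability measure $\Gamma$ and $L\ge1$, the Jensen and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:weights}
|\Gamma|_{LT}\le|\Gamma|_T^{1/L},\qquad |A|_{2T}^2\le\|A\|\,|A|_T .
\end{equation}
We also use the classical interpolation inequality $|A|_{T,p}\lesssim|A|_T^{1-p/q}|A|_{T,q}^{p/q}$, for $p\le q\le2r$. With the Leibniz rule it gives, for convolutions $\Gamma_i$,
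\begin{equation}\label{eq:tame}
|\Gamma_0E\Gamma_1\cdots E\Gamma_p|_{T,r}\lesssim p^r\,|E|_T^{p-1}|E|_{T,r}\prod_i|\Gamma_i|_T .
\end{equation}

Let $\beta$ be the uniform probability measure on $\{0,1\}^m$, and let $K_0$ be the uniform one on $\{e_1,\dots,e_m\}$. The measure $\Gamma_*=\frac1{m+1}\sum_{n=1}^{m+1}K_0^n$ satisfies $\Gamma_*\ge c_0\beta K_0$ for some $c_0\in(0,\frac14]$, which we fix.

\begin{definition}[Homogeneous walks]
A walk $K$ is \emph{homogeneous at scale $T$} if
\begin{equation}\label{eq:hom}
(1-K)^{-1}=C+A\,(1-\Gamma-E)^{-1}B
\end{equation}
for some kernels with the following properties:
\begin{enumerate}[label=(H\arabic*)]
\item $\Gamma$ is a probability measure on $\N^m\setminus\{0\}$ with $|\Gamma|_T\le2$, and $\Gamma\ge c_0\beta\Gamma^0$ for some probability measure $\Gamma^0$;
\item $A\one=1$, $E\one=0$ and $E(\cdot,0)=0$;
\item $|A|_T,|B|_T,|C|_T\le T$ and $|E|_{T,r}\le T^2$;
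\item $|E|_T\le T^{-b-1}$ and $|A|_{T,r},|B|_{T,r},|C|_{T,r}\le T^r$.
\end{enumerate}
It is \emph{weakly homogeneous} if the two bounds in (H4) are replaced by $T^{-10}$ and $T^{3r}$.
\end{definition}

In words, $K$ is a walk with independent increments of law $\Gamma$, apart from short initial and final stretches and rare errors. The walk $K_0$ is homogeneous at every large scale: take $\Gamma=\Gamma_*$, $A=1$, $C=E=0$ and $B=\frac1{m+1}\sum_{n=1}^{m+1}\sum_{a<n}K_0^a$.

\begin{lemma}[Schur complement]\label{lem:schur}
Let $K,Z,E$ be kernels vanishing at $k=0$, with $(1-K)^{-1}=C+A(1-Z)^{-1}B$. Then
\[
(1-K-E)^{-1}=C'+A'(1-Z-BEA')^{-1}B',
\]
where $C'=(1-CE)^{-1}C$, $A'=(1-CE)^{-1}A$ and $B'=B(1-EC)^{-1}$.
\end{lemma}

\begin{proof}
The left side $G$ satisfies $G=(1-K)^{-1}(1+EG)$. With $\Phi=(1-Z)^{-1}B(1+EG)$, this reads $G=C'+A'\Phi$. Substituting it into the definition of $\Phi$ gives $(1-Z-BEA')\Phi=B(1+EC')=B'$.
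\end{proof}

In our applications $\|CE\|<1$, $A\one=1$ and $E\one=0$. Then $A'\one=1$ and $BEA'\one=0$.

\subsection{Homogeneity implies diffusion}

\begin{lemma}[Heat kernel bounds]\label{lem:heat}
Let $K$ be homogeneous at scale $T$, and let $T^{100}\le n\le T^{1600}$. Then:
\begin{enumerate}[label=(\alph*)]
\item $K^n(x,k)\le n^{-0.45m}$ for all $x$ and $k$;
\item there is a set $\Sigma_n$ of at most $n^{0.55m}$ counts such that $\sum_{k\notin\Sigma_n}K^n(x,k)\le n^{-m}$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $K^n$ is the part of \eqref{eq:hom} of duration $n$. The contribution of $C$ is negligible. The rest comes from the products $A\Gamma^{a_0}E\Gamma^{a_1}\cdots E\Gamma^{a_p}B$ with $a:=\sum a_i\le n$. Since $\|E\|\le n^{-10}$, the products with $p>m$ contribute $o(n^{-m})$ in norm. In the others we may restrict every factor to durations at most $T^2$, at a negligible cost.

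After this restriction, $a\ge n/(2T^2)$, and the total count is within $(m+2)T^2$ of the sum of the $a$ increments of $\Gamma$. Fix these increments and sum the absolute values of the other factors, from right to left. For any set $\Sigma$ of counts we get
\[
\sum_{k\in\Sigma}K^n(x,k)\le o(n^{-m})+O(T^2)\sum_{n/(2T^2)\le a\le n}\widetilde\Gamma^a(\Sigma^+).
\]
Here $\widetilde\Gamma\le\Gamma$ is the restricted measure and $\Sigma^+$ is the $(m+2)T^2$-neighbourhood of $\Sigma$.

By (H1), outside an event of exponentially small probability, at least $c_0a/2$ of the increments contain an independent summand of law $\beta$. So $\Gamma^a(k)\lesssim a^{-m/2}$. For a single count, the sum above therefore contributes $O(n^{1-m/2}T^{3m+2})=O(n^{2-0.47m})$. This gives (a).

By Hoeffding's inequality, the sum of the restricted increments is within $O(n^{0.53})$ of the line spanned by their mean, up to negligible mass. This line meets $\{k\ge0:|k|=n\}$ in one point. Taking for $\Sigma_n$ the counts within $n^{0.54}$ of that point gives (b).
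\end{proof}

\subsection{The averaging step}

\begin{proposition}\label{prop:average}
A walk that is weakly homogeneous at scale $S$ is homogeneous at scale $S^{10}$.
\end{proposition}

\begin{proof}
\underline{Step 1: Surrounding the error by convolutions.}
Let $Q=\sum_{a<2S}\Gamma^a$, so that $(1-\Gamma)^{-1}=Q+\Gamma^S(1-\Gamma)^{-1}\Gamma^S$. Lemma~\ref{lem:schur} gives
\[
(1-\Gamma-E)^{-1}=C_1+A_1(1-Z)^{-1}B_1,\qquad Z=\Gamma+\Gamma^SU\Gamma^S,\qquad U=E(1-QE)^{-1},
\]
with $A_1\one=1$ and $U\one=0$. By \eqref{eq:weights}, $|\Gamma^a|_{S^2}\le4$ for $a\le2S$. Expanding the inverses and using \eqref{eq:tame}, we find
\[
|U|_{S^2}\lesssim S^{-10},\qquad |U|_{S^2,r}\lesssim S^2,\qquad |A_1|_{S^2},|B_1|_{S^2}\lesssim1,\qquad|C_1|_{S^2}\lesssim S .
\]
The norms $|\cdot|_{S^2,r}$ of $A_1,B_1,C_1$ are $O(S^4)$.

\underline{Step 2: Averaging over the torus.}
Let $\bar U$ be the mean of $U$ over $x\in\T$. Put $W=\Gamma^S\bar U\Gamma^S$ and $E_2=Z-\Gamma-W$. Then $W$ is a convolution of total mass zero, $|W|_{S^2}\lesssim S^{-10}$ and $|E_2|_{S^2,r}\lesssim S^2$. We claim that
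\begin{equation}\label{eq:E2}
|E_2|_{S^2}\lesssim S^{2-r/(10\nu)}=S^{-10b-18}.
\end{equation}

Let $H=S^{1/(10\nu)}$. Convolving in $x$ with a de la Vall\'ee Poussin kernel, we replace $U-\bar U$ by a trigonometric polynomial of mean zero and degree $O(H)$. The error is $O(H^{-r}|U|_{S^2,r})$. Consider one term $e^{2\pi i\langle n,x\rangle}U_n(k)$ of this polynomial. After multiplication by $\Gamma^S$ on both sides it becomes
\[
e^{2\pi i\langle n,x\rangle}\,(\Gamma_\theta\Gamma)^S\,U_n,\qquad\text{where }\Gamma_\theta(k)=e^{2\pi i\langle\theta,k\rangle}\Gamma(k),\quad\theta_h=\langle n,u_h\rangle .
\]
A direct computation gives $\|\beta_\theta\beta\|=\prod_h\frac12(1+|\cos\pi\theta_h|)$. By (D2), some $\theta_h$ is at distance $\gtrsim S^{-0.3}$ from $\Z$. So (H1) gives $1-\|\Gamma_\theta\Gamma\|\gtrsim S^{-0.6}$. Thus $(\Gamma_\theta\Gamma)^S$ is negligible, and by \eqref{eq:weights} it is also negligible in $|\cdot|_{S^2}$. There are $O(H^d)$ terms, and \eqref{eq:E2} follows.

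\underline{Step 3: Restoring positivity.}
The convolution $\Gamma+W$ need not be positive, but a high power of it nearly is. Let $M=S^7$ and $p=10b+11$. As $M\|W\|\lesssim S^{-3}$,
\[
\big\|(\Gamma+W)^M-\Gamma^{M-p}\,\Xi\big\|\lesssim S^{-3p},\qquad \Xi:=\sum_{h\le p}\binom MhW^h\Gamma^{p-h}.
\]
The signed measure $\Xi$ has total mass $1$ and $|\Xi|_{S^2}\lesssim1$. So it differs negligibly from its restriction $\Xi_0$ to durations at most $S^{5/2}$. Let $n=\lfloor c_0M/2\rfloor$. By (H1), there is a positive measure $\mu$ such that $\Gamma^{M-p}-\mu\beta^n$ is non-negative and negligible.

If $k$ is within $n^{0.55}$ of the centre of $\beta^n$ and $|k'|\le S^{5/2}\le n^{0.4}$, then $\beta^n(k-k')=(1+o(1))\beta^n(k)$. Hence $\beta^n\Xi_0\ge\frac12\beta^n$ at such $k$. Both measures have negligible mass elsewhere. Let $\Gamma'$ be the positive measure $\mu\cdot\max(\beta^n\Xi_0,\frac12\beta^n)$, normalized to have mass one. Then
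\[
\|(\Gamma+W)^M-\Gamma'\|\lesssim S^{-3p}.
\]
Both $(\Gamma+W)^M$ and $\Gamma'$ are bounded in $|\cdot|_{S^9}$. By \eqref{eq:weights}, their difference is $O(S^{-p})$ in $|\cdot|_{S^{10}}$, and $|\Gamma'|_{S^{10}}\le2$. Also $\Gamma'\ge\frac13\mu\beta^n$, and $\mu(0)=0$. So $\Gamma'$ satisfies (H1) at scale $S^{10}$.

\underline{Step 4: The new representation.}
Put $E'=Z^M-\Gamma'$. Then $E'\one=0$, and
\[
(1-K)^{-1}=(C+AC_1B)+AA_1\,(1-\Gamma'-E')^{-1}\Big(\sum_{a<M}Z^a\Big)B_1B .
\]
Expand the powers of $Z=(\Gamma+W)+E_2$, noting that $|\Gamma+W|_{S^{10}}^M\le2$. By \eqref{eq:tame}, \eqref{eq:E2} and Step 3,
\[
|E'|_{S^{10}}\lesssim S^{-10b-11},\qquad |E'|_{S^{10},r}\lesssim S^9 .
\]
The three outer kernels are $O(S^8)$ in $|\cdot|_{S^{10}}$ and $O(S^{6r+20})$ in $|\cdot|_{S^{10},r}$. These bounds give (H3) and (H4) at scale $S^{10}$.
\end{proof}

\section{Homogeneity survives the removal of noise}\label{sec:C}

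\subsection{The walks $K_j$}

Let $x\in\T$. Attach an independent standard Gaussian vector $\chi_y\in\R^{d+m}$ to each representative $y\in[-1,2]^d$ of $x$. Compute the scores at $y$ with $f_{<j}(\pi y)+\delta_j\chi_y$ in place of $f(\pi y)$, and run one round from a representative in $Y$. Let $K_j(x,e_i)$ be the probability that it ends with the jump $u_i$.

By Lemma~\ref{lem:rounds}, this does not depend on the chosen representative. For $j=0$ the jumps play symmetric roles, so we recover the uniform walk $K_0$.

\begin{lemma}\label{lem:Kj}
\begin{enumerate}[label=(\alph*)]
\item If the layers before $j$ are tame, then $\|\partial_x^\alpha K_j\|\lesssim\delta_j^{-2|\alpha|}$ for $|\alpha|\le2r$.
\item Fix $x$ and condition on $f_{<j}$. The rows $K_{j+1}(x+k\cdot u,\cdot)$ with $|k|\le T_j^{1600}$ are independent, and their means are $K_j(x+k\cdot u,\cdot)$.
\end{enumerate}
\end{lemma}

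\begin{proof}
Let $|a|\le1$ and let $\chi$ be a standard Gaussian. The density of $\tau\arctan(a+\delta_j\chi)$ is smooth on $\R$. Its derivatives of order $q\le 2r$, in its argument and in $a$, have $L^1$-norm $O(\delta_j^{-q})$. The derivatives of $f_{<j}$ of order $q$ are $O(\delta_j^{-q})$ as well. So the probability of a given move at $y$ has derivatives $O(\delta_j^{-2q})$. Locally $K_j$ is a fixed polynomial in such probabilities, which gives (a).

By (D1), the representatives in $[-1,2]^d$ of all the points in (b) have projections at mutual distances $\gtrsim T_j^{-3200/\nu}=\rho_j^{0.8}$. These distances exceed $2\rho_j$. So the values of layer $j$ at these projections are independent Gaussian vectors of variance $\delta_j^2-\delta_{j+1}^2$. Adding the noise of $K_{j+1}$ to them gives the noise of $K_j$.
\end{proof}

Until the end of Subsection~\ref{sub:freeze} we fix $j$ and write
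\[
T=T_j,\quad t=T^{400},\quad s=t^3,\quad S=t^4,\quad K=K_j,\quad K'=K_{j+1},\quad V=K'-K .
\]
We condition on $f_{<j}$. We assume that its layers are tame and that $K$ is homogeneous at scale $T$. Lemma~\ref{lem:heat} then applies for $t^{1/4}\le n\le S$, and Lemma~\ref{lem:Kj}(b) applies up to duration $S$.

\subsection{Two walks in one environment}

The first task is to show that the much weaker noise of $K'$ still spreads mass.

\begin{lemma}\label{lem:two}
For every $x$, we have $\Ex\sum_kK'^{\,t}(x,k)^2\le t^{-0.4m}$.
\end{lemma}

\begin{proof}
Run two $K'$-walks from $x$, independently given layer $j$. The left side is the probability that they are \emph{together}, meaning that their counts agree, at time $t$.

After averaging over layer $j$, the pair is a Markov chain. When they are apart, the walks make independent $K$-steps. When they are together, they make $K$-steps whose Gaussian vectors have correlation $\cos\phi=1-(\delta_{j+1}/\delta_j)^2$. The angle $\phi$ is small, and $\phi\ge1/T$.

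Let $L=\lceil t^{0.9}\rceil$. We claim that two walks that start together, at any point, are apart throughout $[L,2L]$ with probability at least $1/(8T)$.

Choose unit vectors $w_0,\dots,w_{2T}\in\R^3$ with consecutive angles $\phi$ and $w_0\perp w_{2T}$. At each point take three independent standard Gaussian vectors, and combine them with the coefficients $w_h$. This defines $2T+1$ coupled $K$-walks. Each consecutive pair has the law of our pair, and the two extreme walks are independent. By Lemma~\ref{lem:heat}(a), the extreme counts at time $L$ are at distance at least $L^{0.4}$ with probability at least $\frac12$. In that case some consecutive pair is at distance at least $L^{0.4}/(2T)>2t^{1/4}$. So our pair is this far apart at time $L$ with probability at least $1/(4T)$.

The two walks then cannot meet during the next $t^{1/4}$ steps. They move independently until they meet, so the probability of meeting by time $2L$ is at most $\sum_{n\ge t^{1/4}}n^{-0.45m}\le\frac12$. This proves the claim.

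Now suppose that the walks are together at time $t$. If two consecutive meeting times in $[0,t]$ differ by at least $L$, then independent $K$-walks have met after a prescribed time of at least $L-1$. Summing over the two meeting times, this has probability at most $t^2(L-1)^{-0.45m}=o(t^{-0.4m})$. Otherwise the walks are together at least once in every $L$ steps, and the event in the claim fails in $\lfloor t/(3L)\rfloor$ successive trials. The probability of this is at most $(1-1/(8T))^{\lfloor t/(3L)\rfloor}$, which is negligible.
\end{proof}

\subsection{Freezing one layer}\label{sub:freeze}

\begin{lemma}[Replacing one step]\label{lem:replace}
Let $\Pi$ be $K^t$ or $K'^{\,t}$, and let $0\le a\le s$. Then $\Ex\|\Pi VK^aK'^{\,t}(x)\|\le t^{-m/25}$ for every $x$.
\end{lemma}

\begin{proof}
Put $\Pi'=K^aK'^{\,t}$ if $a\le t$, and $\Pi'=K^a$ if $a>t$. Multiplying on the right by a walk does not increase $\|\cdot\|$, so it suffices to estimate $X=\Pi V\Pi'$. Let $n$ be its duration. We have
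\[
X(x,k)=\sum_{|k'|=t}\Pi(x,k')\,V\Pi'(x+k'\cdot u,k-k').
\]
The rows of $V$ in this sum are independent and have mean zero. They are also independent of the entries of $\Pi$ and $\Pi'$ that occur, because these involve earlier and later times. So the terms are orthogonal. Using $\|V\|\le2$, we obtain
\[
\Ex\sum_kX(x,k)^2\le4\,\Big(\Ex\sum_k\Pi(x,k)^2\Big)\sup_y\Ex\sum_k\Pi'(y,k)^2 .
\]
The first expectation on the right is at most $t^{-0.4m}$, by Lemmas~\ref{lem:heat} and~\ref{lem:two}. The second is at most $t^{-0.4m}$ if $a\le t$, by convexity, and at most $a^{-0.45m}$ if $a>t$.

Outside $\Sigma_n$ we use $\Ex|X|\le2K^n$. On $\Sigma_n$ we use the Cauchy--Schwarz inequality. If $a\le t$, then $n\le4t$ and
\[
\Ex\|X(x)\|\lesssim t^{0.275m-0.4m}.
\]
If $t<a\le t^3$, then $n\le3a$ and
\[
\Ex\|X(x)\|\lesssim a^{0.275m-0.225m}\,t^{-0.2m}\le t^{-0.05m}.\qedhere
\]
\end{proof}

Define
\[
U=K^sVK'^{\,t},\qquad D=K'^{\,t}(K'^{\,s}-K^s)K'^{\,t},\qquad R=1000\nu .
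\]
Note that $U\one=D\one=0$. The row $D(x)$ can be large for exceptional $x$, but a fixed power of $D$ is small everywhere.

\begin{lemma}\label{lem:uniform}
With probability at least $1-1/T$, layer $j$ is tame, $\|U\|\le3t^{-m/25}$ and $\|D^R\|\le\frac14$.
\end{lemma}

\begin{proof}
Fix $x$. We have $\|U(x)\|\le\sum_kK^{s-t}(x,k)X_k$, where $X_k=\|K^tVK'^{\,t}(x+k\cdot u)\|$. The variable $X_k$ lies in $[0,2]$ and has mean at most $t^{-m/25}$. It depends only on the rows of $K'$ indexed within distance $2t$ of $k$.

Cut $\Z^m$ into cubes of side $5t$ and sort them into $2^m$ parity classes. Within a class, the contributions of the cubes are independent. By Lemma~\ref{lem:heat}(a), each cube has $K^{s-t}(x,\cdot)$-mass $O(t^{m-1.35m})$. By Hoeffding's inequality, $\|U(x)\|\le2t^{-m/25}$ except with negligible probability.

Next, telescoping gives $D=\sum_{a<s}K'^{\,s-1-a}\cdot K'^{\,t}VK^aK'^{\,t}$. Factors that belong to disjoint time intervals are independent. So Lemma~\ref{lem:replace} gives $\Ex\|D(x)\|\le s\,t^{-m/25}\le t^{-m/50}$. The duration of $D^R$ is less than $S$, and for the same reason
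\[
\Ex\|D^R(x)\|\le t^{-mR/50}\le t^{-10d}.
\]

If layer $j$ is tame, then by Lemma~\ref{lem:Kj}(a) both $\|U(x)\|$ and $\|D^R(x)\|$ are $S$-Lipschitz in $x$. Apply the first estimate on a net of mesh $t^{-m}$. Apply Markov's inequality to the second on a net of mesh $S^{-2}$, which has $O(t^{8d})$ points. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:freeze}
On the event of Lemma~\ref{lem:uniform}, the walk $K'$ is weakly homogeneous at scale $S$.
\end{proposition}

\begin{proof}
Put $G=(1-K')^{-1}$ and $\Phi=K^sGK'^{\,t}$. Since $K'^{\,s+2t}=K'^{\,t}K^sK'^{\,t}+D$, we have $G=\sum_{a<s+2t}K'^{\,a}+K'^{\,t}\Phi+DG$. Hence
\[
G=C_1+A_1\Phi,\qquad C_1=(1-D)^{-1}\sum_{a<s+2t}K'^{\,a},\qquad A_1=(1-D)^{-1}K'^{\,t}.
\]
From $(1-K)G=1+VG$ we get $(1-K)\Phi=K^sK'^{\,t}+UG$. Combining the two identities,
\begin{equation}\label{eq:transfer}
G=C_1+A_1(1-K-E_1)^{-1}B_1,\qquad E_1=UA_1,\qquad B_1=K^sK'^{\,t}+UC_1 .
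\end{equation}

We have $|D|_S\le3$ and $|D^R|_S\le\frac12$, so $|(1-D)^{-1}|_S\lesssim1$. It follows that $A_1\one=1$ and $E_1\one=0$. By Lemma~\ref{lem:Kj}(a), a product of $O(s)$ factors $K$ and $K'$ has derivatives of order $q\le2r$ of size $O((sT^2)^q)=O(S^q)$. Differentiating the formulas above gives
\[
|A_1|_{S,q},\ |B_1|_{S,q},\ |E_1|_{S,q}\lesssim S^q,\qquad|C_1|_{S,q}\lesssim sS^q\qquad(0\le q\le2r).
\]
Moreover $|E_1|_S\lesssim t^{-m/25}$. Interpolating between the orders $0$ and $2r$, and using $m\ge5000r$, we get
\[
|E_1|_{S,r}\lesssim t^{-m/50}S^r\le S^{-24r}.
\]

Now apply Lemma~\ref{lem:schur} to the representation \eqref{eq:hom} of $K$ and the perturbation $E_1$:
\[
(1-K-E_1)^{-1}=C_2+A_2(1-\Gamma-E-BE_1A_2)^{-1}B_2 .
\]
The kernels $A_2,B_2,C_2$ are $O(T)$ in $|\cdot|_S$ and $O(T^r)$ in $|\cdot|_{S,r}$, and $|BE_1A_2|_{S,r}\le S^{-11}$. Since $|E|_S\le T^{-b-1}=S^{-10}/T$, the new error $E+BE_1A_2$ has the required bounds.

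Insert this into \eqref{eq:transfer}. The outer kernels become $C_1+A_1C_2B_1$, $A_1A_2$ and $B_2B_1$. They are $O(s)$ in $|\cdot|_S$ and at most $S^{3r}$ in $|\cdot|_{S,r}$. Conditions (H1) and (H2) are preserved.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}
The walk $K_0$ is homogeneous at scale $T_0$. Suppose that $K_j$ is homogeneous at scale $T_j$ and that the layers before $j$ are tame. By Propositions~\ref{prop:freeze} and~\ref{prop:average}, with conditional probability at least $1-1/T_j$, layer $j$ is tame and $K_{j+1}$ is homogeneous at scale $(T_j^{1600})^{10}=T_{j+1}$. So with probability at least $1-\sum_j1/T_j$, all layers are tame and every $K_j$ is homogeneous at scale $T_j$. We show that $(f,v)$ is then spreading.

Start at any point of $Y$ and run $n=T_j^{100}$ rounds with the noisy scores that define $K_j$. With probability at least $\frac12$, all the $O(n)$ Gaussian variables used are at most $\delta_j^{-1/2}$ in absolute value. By tameness, $|f-f_{<j}|\lesssim\delta_j^{1/2}$. So on this event the path is an $O(\delta_j^{1/2})$-pseudo-orbit for the true scores.

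By Lemma~\ref{lem:heat}(a), these pseudo-orbits realize at least $\frac12n^{0.45m}$ different counts. Given $\eta$ and $L$, for large $j$ they are $\eta$-pseudo-orbits, and two of their counts are at distance more than $L$.
\end{proof}

\section{Future work}\label{sec:future}

High dimension enters the proof in two ways. A large ratio $d/m$ keeps orbits away from their own past for a long time (Lemma~\ref{lem:Kj}). A large $m$ makes the error of the freezing step small enough to absorb all losses of derivatives. Better bookkeeping would lower $d_0$, but small dimensions seem to need a different argument.

\begin{question}
What is the least dimension in which the Boshernitzan--Kornfeld Problem has a negative answer? Is the answer positive in the plane?
\end{question}

We also use new randomness in the boundary at every scale. A polyhedral partition has only finitely many parameters, so the randomness would have to come from these and from $v$.

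\begin{question}
Does the Main Theorem hold with polyhedral pieces? Does it hold with piecewise $C^\infty$ or piecewise analytic boundaries?
\end{question}

Finally, \eqref{eq:inf} says that volume is lost at every step, but not how much.

\begin{question}
For the maps in the Main Theorem, does the attractor $\bigcap_nF_v^n(\Omega)$ have measure zero? What is its Hausdorff dimension?
\end{question}

\end{document}
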